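\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toD}{\stackrel{D}{\longrightarrow}}
\newcommand{\supp}{\operatorname{supp}}

\title{The domain of attraction of the Poisson--Dirichlet law\\ in condensing particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the condensed phase of a particle system with size-dependent stationary product weights has Poisson--Dirichlet statistics. For arbitrary weights and every parameter $\theta>0$, this is equivalent to an asymptotic formula for the second moment of one occupation number. It forces the truncated mean of the weights to become affine after an exponential tilt, and no other non-trivial condensate has a shape that is independent of the density. Conversely, an affine truncated mean gives the Poisson--Dirichlet limit under three regularity conditions. None of them can be omitted, and we find the optimal constant in the one that governs intermediate scales. For a class of systems that includes all zero-range processes with non-increasing rates, the condition on the weights is necessary and sufficient. We also identify the limit law on the transition line for polynomially perturbed weights, and show that the Poisson--Dirichlet law is the only reversible law of split-merge dynamics for every $\theta>0$.
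\end{abstract}

\section{Introduction}

In a condensing particle system, a positive fraction of the mass sits on a vanishing fraction of the sites. For zero-range processes with fixed heavy-tailed stationary weights, that mass occupies one site \cite{GSS,AL}. Weights that depend on the system size $L$ allow for more. Jatuviriyapornchai, Chleboun and Grosskinsky \cite[Theorem 1]{JCG} proved that in the inclusion process with diffusion parameter $d_L\sim\theta/L$, the rescaled cluster sizes converge to the Poisson--Dirichlet distribution $\PD(\theta)$. Their proof uses an explicit partition function. They left open whether such a theorem follows from asymptotics of the weights or jump rates alone.

The most general answer so far is due to Chleboun, Gabriel and Grosskinsky \cite{CGG}, who treat weights that are uniformly close to $\theta/(nL)$ for large occupation numbers $n$. Their first theorem assumes the equivalence of ensembles and leaves the mass of the condensate undetermined. Their second identifies the mass, under conditions that force the bulk distribution to have finite support. Both require $\theta\le1$, because they rely on the uniqueness theorem for split-merge dynamics \cite{DMZZ,Schramm}. For the inclusion process itself, Gan \cite{Gan} obtained a rate of convergence, and dynamical limits were derived in \cite{CGG24,Gabriel}. Blank, Chleboun, Grosskinsky and Jatuviriyapornchai \cite{BCGJ} studied polynomial perturbations of fixed weights. They described both sides of the transition between one macroscopic cluster and many mesoscopic ones, and left the transition line open. All these results give sufficient conditions for particular families of weights.

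Here we characterize the Poisson--Dirichlet limit for all $\theta>0$. Two of our results need no regularity of the weights: the limit is equivalent to a second moment formula, and it implies that the truncated mean of the tilted weights is asymptotically affine. One would like this last condition to be sufficient as well. We show that it is not in general, and prove that it is under mild additional conditions. These hold automatically if the jump rates satisfy a one-sided bound, which gives a necessary and sufficient answer to the question in \cite{JCG}.

Several ideas come from earlier work. Size-biased sampling was applied to these systems in \cite{JCG,CGG}, and a second moment condition serves in \cite{CGG} to fix the mass of the condensate. Our necessity proof is a localized version of the differential equation argument by which Lukacs and Laha characterized the gamma distribution \cite{Lukacs,LL}. For sufficiency we combine weak convergence with a smoothness estimate to get a local limit theorem. This is the strategy used for logarithmic combinatorial structures \cite{ABT}, in particular by Barbour and Nietlispach \cite{BN}, who require convergence only on average. Their weights do not depend on the system size, and there is no bulk.

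Section \ref{sec:setting} fixes notation and collects tools. The characterization is proved in Section \ref{sec:main}. Section \ref{sec:other} contains counterexamples and the result on the transition line, and Section \ref{sec:dis} discusses split-merge dynamics and remaining questions. Appendix \ref{app} recalls a fact about Laplace transforms.

\section{Mathematical setting}\label{sec:setting}

\subsection{Canonical measures and the thermodynamic limit}

Let $w_L:\N_0\to[0,\infty)$, $L\in\N$, be any sequence of weights. For $\eta\in\N_0^\ell$ write $S=S_\ell=\sum_{x\le\ell}\eta_x$. The canonical measure for $N$ particles on $\ell$ sites is
\[
\pi_{\ell,N}[\eta]=\frac{1}{Z_{\ell,N}}\prod_{x=1}^{\ell}w_L(\eta_x)\,\mathbf 1\{S=N\},
\]
with expectation $\langle\cdot\rangle_{\ell,N}$. For positive weights it is stationary for the homogeneous zero-range process with rates $u_L(n)=w_L(n-1)/w_L(n)$. The inclusion process has stationary weights $w_L(n)=\Gamma(n+d_L)/(n!\,\Gamma(d_L))$.

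A \textbf{thermodynamic limit at density $\rho$} is any sequence with $L\to\infty$, $\ell/L\to1$ and $N/L\to\rho$. The usual choice is $\ell=L$. Our definition allows us to remove a few sites without changing the weights. Limits are taken along all such sequences, so they hold uniformly for $N/L$ in compact subsets of the density range concerned.

Throughout, $\rho_*\ge0$ denotes the threshold density for macroscopic clusters. It may exceed the bulk density, since clusters of intermediate size can carry mass. For $\rho>\rho_*$, a limit statement includes the assertion that $Z_{\ell,N}>0$ for large $L$. For $\rho\le\rho_*$ it refers only to pairs with $Z_{\ell,N}>0$.

Let $\hat\eta=(\hat\eta_1,\hat\eta_2,\dots)$ be the decreasing rearrangement of $\eta$, completed by zeros. We use the product topology on decreasing non-negative sequences. Sets of such sequences with sum at most a given constant are compact, and the sum of squares is continuous on them. We put
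\[
Y=\sum_{x}(\eta_x/L)^2,\qquad\text{so that}\qquad \langle Y\rangle_{\ell,N}=\ell L^{-2}\langle\eta_1^2\rangle_{\ell,N}.
\]

\subsection{Gauges and truncated product measures}

The canonical measures do not change if $w_L(n)$ is multiplied by $c_L\phi_L^n$. We call a sequence $\phi_L>0$ a \textbf{gauge}. Given a gauge and $b\ge1$, we set
\[
p_L(n)=\frac{w_L(n)\phi_L^n}{\sum_{j\le L}w_L(j)\phi_L^j},\qquad
P_L(n)=\frac{p_L(n)\mathbf 1\{n\le bL\}}{\sum_{j\le bL}p_L(j)},\qquad
\kappa_L=\sum_n nP_L(n)\,\delta_{n/L}.
\]
Note that $P_L\le p_L$. Under $\PP$, with expectation $\EE$, the variables $\eta_1,\dots,\eta_\ell$ are independent with law $P_L$. Thus $\PP[\,\cdot\,|S=N]$ is $\pi_{\ell,N}$ conditioned on $\hat\eta_1\le bL$, and it equals $\pi_{\ell,N}$ when $N\le bL$. Expectations of limit objects are written $E$. The next lemma is the classical Poisson limit for triangular arrays.

\begin{lem}\label{lem:poisson}
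Suppose that $\kappa_L\to\kappa$ weakly on $[0,b]$ and $\ell/L\to1$. Let $\xi$ be the ranked atoms of a Poisson process with intensity $x^{-1}\kappa(dx)$ on $(0,b]$, and let $T=\sum_i\xi_i$. Then under $\PP$,
\[
(\hat\eta/L,\,S/L)\toD(\xi,\,\kappa(\{0\})+T).
\]
\end{lem}

\begin{proof}
Let $\lambda\ge0$, and let $f\ge0$ be continuous and vanish near $0$. Then
\[
\EE\, e^{-\sum_xf(\eta_x/L)-\lambda S/L}=\Big(1-\frac1L\int\frac{1-e^{-f(x)-\lambda x}}{x}\,\kappa_L(dx)\Big)^{\ell}.
\]
The integrand extends continuously to $x=0$ with value $\lambda$. Hence the joint Laplace functionals converge to those of the stated limit.
\end{proof}

\subsection{The Poisson--Dirichlet distribution}

For a Poisson process with intensity $\theta x^{-1}e^{-x}dx$ on $(0,\infty)$, the sum of the atoms is Gamma$(\theta)$ distributed and independent of the ranked, normalized atoms. The latter have law $\PD(\theta)$ \cite{Kingman}. Restricting the intensity to $(0,b]$ and removing the factor $e^{-x}$ changes the law on $\{T<b\}$ by a constant multiple of $e^T$. Therefore, for the intensity $\theta x^{-1}dx$ on $(0,b]$ and for $0<a<b$,
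\begin{equation}\label{gamma}
T\text{ has density }g(a)=c_b\,a^{\theta-1},\quad\text{and given $T=a$,}\quad \xi/a\sim\PD(\theta),
\end{equation}
with a constant $c_b>0$.

For a random ranked partition $V$ with $\sum_iV_i=1$ and $\mathbf n=(n_1,\dots,n_k)\in\N^k$, let
\[
e(\mathbf n)=E\sum_{i_1,\dots,i_k\text{ distinct}}V_{i_1}^{n_1}\cdots V_{i_k}^{n_k},\qquad e(\emptyset)=1 .
\]
This symmetric function determines the law of $V$. For $\PD(\theta)$ it is given by the Ewens formula
\[
e_\theta(\mathbf n)=\frac{\theta^k\prod_i(n_i-1)!}{\theta(\theta+1)\cdots(\theta+|\mathbf n|-1)},\qquad |\mathbf n|=\sum_in_i,
\]
see \cite[Chapters 2 and 3]{Pitman}. In particular $e_\theta(2)=1/(1+\theta)$. We will identify $\PD(\theta)$ through the following property.

\begin{lem}\label{lem:ewens}
Let $\theta>0$. If $e(\mathbf n,1,1)=\theta\,e(\mathbf n,2)$ for all $\mathbf n$, including $\mathbf n=\emptyset$, then $V\sim\PD(\theta)$.
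\end{lem}

\begin{proof}
Write $\mathbf n^{+i}$ for $\mathbf n$ with its $i$th entry increased by one. The function $e_\theta$ satisfies the hypothesis, and $\sum_iV_i=1$. So $q=e-e_\theta$ obeys
\begin{equation}\label{qrel}
q(\mathbf n,1,1)=\theta\,q(\mathbf n,2),\qquad q(\mathbf n)=\sum_iq(\mathbf n^{+i})+q(\mathbf n,1).
\end{equation}
We show that $q=0$ by induction on the level $|\mathbf n|$, starting from $q(1)=0$. Suppose that $q$ vanishes on level $n-1\ge1$. Then \eqref{qrel} gives
\[
q(1^n)=\theta q(1^{n-2},2),\qquad (n-1)q(1^{n-2},2)+q(1^n)=0,
\]
so $q(1^n)=0$.

Now suppose that on level $n$, $q$ vanishes on tuples of length $k+1$, where $1\le k<n$. Consider
\[
Q(x_1,\dots,x_k)=\sum_{\mathbf n\in\N^k,\ |\mathbf n|=n}q(\mathbf n)\prod_{i=1}^k\frac{x_i^{n_i-1}}{(n_i-1)!}.
\]
This polynomial is symmetric and homogeneous of degree $n-k\ge1$. The second relation in \eqref{qrel} gives $\sum_i\partial_iQ=0$. Hence $Q$, and with it $\partial_kQ$, is invariant under translations along $(1,\dots,1)$. The first relation gives $\partial_kQ=0$ on $\{x_k=0\}$, and so $\partial_kQ=0$ everywhere. By symmetry $Q$ is constant, and by homogeneity it is zero. Descending induction on $k$ completes level $n$.
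\end{proof}

\section{Poisson--Dirichlet statistics of the condensed phase}\label{sec:main}

Fix $\theta>0$ and $\rho_*\ge0$, and put $m=1/(1+\theta)$. We compare three statements.
\begin{itemize}
\item[(P)] At every density $\rho\ge0$, $\ \hat\eta/L\toD(\rho-\rho_*)_+V$ under $\pi_{\ell,N}$, where $V\sim\PD(\theta)$.
\item[(M)] At every density $\rho\ge0$, $\ \langle\eta_1^2\rangle_{\ell,N}/L\to(\rho-\rho_*)_+^2/(1+\theta)$.
\item[(W)] In some gauge, $\ \sum_{n\le xL}np_L(n)\to\rho_*+\theta x\ $ for every $x>0$.
\end{itemize}
Under (W) we have $\kappa_L\to\rho_*\delta_0+\theta\,dx$ on $[0,b]$ for every $b\ge1$. The results of this section are as follows.
\begin{enumerate}
\item For arbitrary weights, (P) and (M) are equivalent (Theorem \ref{thm:moment}).
\item For arbitrary weights, they imply (W) (Theorem \ref{thm:nec}).
\item Under regularity conditions, (W) implies (P) (Theorem \ref{thm:suff} and Proposition \ref{prop:sub}).
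\item Under a one-sided bound on the rates, all three are equivalent (Theorem \ref{thm:rates}).
\end{enumerate}

\subsection{A second moment criterion}

\begin{thm}\label{thm:moment}
For arbitrary weights, {\rm(P)} holds if and only if {\rm(M)} holds.
\end{thm}

\begin{proof}
(P) implies (M) because $Y$ is a bounded continuous function of $\hat\eta/L$ and $e_\theta(2)=m$. Assume (M). For $\rho\le\rho_*$ we have $\langle Y\rangle_{\ell,N}\to0$, which is (P). Let $a=\rho-\rho_*>0$, and let $\xi$ be a subsequential limit in law of $\hat\eta/L$. Put $D=\rho-\sum_i\xi_i$ and $\|\xi\|^2=\sum_i\xi_i^2$.

\emph{Step 1: a regression identity.} Given the occupation numbers at $k$ sites, the remaining sites have law $\pi_{\ell-k,N'}$ for some $N'\le N$. Statement (M) applies to these measures uniformly in $N'$. Consider the random measure
\[
\Gamma^L_k=\sum_{x_1,\dots,x_k\text{ distinct}}\frac{\eta_{x_1}}L\cdots\frac{\eta_{x_k}}L\;\delta_{(\eta_{x_1}/L,\dots,\eta_{x_k}/L)},
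\]
whose total mass is at most $(N/L)^k$. For every continuous $f$ we obtain
\begin{equation}\label{reg0}
\Big\langle\int f(y)\Big[Y-\sum_{j}y_j^2-m\Big(a-\sum_jy_j\Big)_+^2\Big]\Gamma^L_k(dy)\Big\rangle_{\ell,N}\to0 .
\end{equation}

If $\hat\eta/L\to\xi$ and $N/L\to\rho$, then $\Gamma_1^L\to D\delta_0+\sum_i\xi_i\delta_{\xi_i}$ weakly. Also $\sum_x(\eta_x/L)^j\delta_{\eta_x/L}\to\sum_i\xi_i^j\delta_{\xi_i}$ for $j\ge2$. By inclusion--exclusion, $\Gamma_k^L$ converges to the measure in which each coordinate is either $0$, with weight $D$, or an atom $\xi_i$, with weight $\xi_i$, no atom being used twice.

The limit of \eqref{reg0} is thus an equality of two finite measures in $y$. Apply it with $k+j$ coordinates, and restrict the first $k$ to be positive and the last $j$ to be zero. This produces a factor $D^j$. Since $D$ is bounded, its powers determine measures, and we conclude that
\begin{equation}\label{reg}
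E\sum_{i_1,\dots,i_k\text{ distinct}}\xi_{i_1}\cdots\xi_{i_k}\,f(D,\xi_{i_1},\dots,\xi_{i_k})
\Big[\|\xi\|^2-\sum_j\xi_{i_j}^2-m\Big(a-\sum_j\xi_{i_j}\Big)_+^2\Big]=0
\end{equation}
for all $k\ge0$ and all bounded measurable $f$.

\emph{Step 2: $D=\rho_*$ almost surely.} Let $\tilde\xi$ be a size-biased permutation of $\xi$: atoms are drawn without replacement, with probabilities proportional to their sizes, until none is left. Put
\[
R_k=\sum_{i>k}\tilde\xi_i,\qquad Y_k=\sum_{i>k}\tilde\xi_i^2,\qquad t=\rho_*-D,\qquad \mathcal F_k=\sigma(D,\tilde\xi_1,\dots,\tilde\xi_k).
\]
Then $R_0=a+t$ and $R_k\downarrow0$. The probability of first drawing $i_1,\dots,i_k$ is $\xi_{i_1}\cdots\xi_{i_k}$ times a function of $(D,\xi_{i_1},\dots,\xi_{i_k})$. So \eqref{reg} yields
\begin{equation}\label{reg2}
E[Y_k|\mathcal F_k]=m(R_k-t)_+^2\qquad\text{for $k=0$, and on $\{\tilde\xi_k>0\}$ for $k\ge1$.}
\end{equation}

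On $\{t<0\}$, whenever \eqref{reg2} applies it gives $R_k^2\ge mt^2>0$, and hence $\tilde\xi_{k+1}>0$. By induction $R_k^2\ge mt^2$ for all $k$. This contradicts $R_k\to0$, so $t\ge0$ almost surely.

Suppose that $\{t>\tau\}$ has positive probability for some $\tau>0$. On this event \eqref{reg2} excludes $R_k\in(0,t]$. So there are finitely many atoms, and the one drawn last exceeds $t$. Every order of drawing has positive probability, so all atoms exceed $\tau$ and their number is bounded. Let $K\ge1$ be the essential supremum of this number on $\{t>\tau\}$. The event $\{t>\tau,\,R_{K-1}>0\}\in\mathcal F_{K-1}$ has positive probability. On it exactly one atom remains, so $Y_{K-1}=R_{K-1}^2>m(R_{K-1}-t)_+^2$. This contradicts \eqref{reg2}. Hence $t=0$.

\emph{Step 3: identification.} Now $V=\xi/a$ has sum one. Take $f=\prod_jy_j^{n_j-1}$ in \eqref{reg}, where $y_j=\xi_{i_j}$. Expanding the square of the remaining mass gives
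\[
e(\mathbf n,2)=m\big(e(\mathbf n,2)+e(\mathbf n,1,1)\big).
\]
Since $(1-m)/m=\theta$, Lemma \ref{lem:ewens} shows that $V\sim\PD(\theta)$.
\end{proof}

\subsection{A necessary condition on the weights}

The next result needs only a part of (M), namely the usual volume $\ell=L$ and densities above the threshold.

\begin{thm}\label{thm:nec}
Let the weights be arbitrary. Suppose that $\langle\eta_1^2\rangle_{L,N}/L\to(\rho-\rho_*)^2/(1+\theta)$ whenever $N/L\to\rho>\rho_*$. Then {\rm(W)} holds.
\end{thm}

\begin{proof}
\emph{Step 1: a provisional gauge.} Take $\ell=L$, fix $b\ge\rho_*+4$ and put $\beta=b-\rho_*$. For large $L$ we have $Z_{L,N}>0$ at $N=\lfloor(\rho_*+\frac12)L\rfloor$ and at $N=\lfloor(\rho_*+2)L\rfloor$. So $w_L$ has support points in $[0,bL]$ on both sides of $\rho_*+1$. We can therefore choose a gauge $\psi_L$ in which $P_L$ has mean $\rho_*+1$.

Any subsequence has a further subsequence along which $\kappa_L\to\kappa$, where $\kappa$ has mass $\rho_*+1$. Put $r=\kappa(\{0\})$. By Lemma \ref{lem:poisson}, both $S_L/L$ and $S_{L-1}/L$ converge to the law $\mu$ of $r+T$. The support of $\mu$ has minimum $r$, and it contains $r+jx$ for all $x\in\supp\kappa$ and $j\in\N$.

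For continuous $f$ with compact support, exchangeability gives
\begin{align*}
\EE\big[(S/L)f(S/L)\big]&=\int\EE f(x+S_{L-1}/L)\,\kappa_L(dx),\\
\EE\big[Yf(S/L)\big]&=\int x\,\EE f(x+S_{L-1}/L)\,\kappa_L(dx).
\end{align*}
The first identity gives, in the limit,
\begin{equation}\label{first}
(\kappa*\mu)(ds)=s\,\mu(ds).
\end{equation}
To use the second, let $J=(\rho_*,\rho_*+b/\sqrt m)$. If $N/L$ lies in a compact subset of $J$, then $\langle Y\rangle_{L,N}<b^2$ for large $L$. Conditioning on $\hat\eta_1\le bL$ removes only configurations with $Y>b^2$. Hence $\EE[Y|S=N]\le\langle Y\rangle_{L,N}$, with equality if $N\le bL$. It follows that
\begin{equation}\label{second}
((x\kappa)*\mu)(ds)\le m(s-\rho_*)^2\mu(ds)\quad\text{on $J$, with equality on }(\rho_*,b).
\end{equation}

\emph{Step 2: $r=\rho_*$.} Suppose that $r>\rho_*$. Since $r\le\rho_*+1<b$, we may integrate the equality in \eqref{second} over $[r,r+\eps]$. Only $x\le\eps$ contributes, so $m(r-\rho_*)^2\le\eps(\rho_*+1)$ for all small $\eps$. This is impossible, and so $r\le\rho_*$.

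In particular $\kappa$ charges $(0,b]$, so $\supp\mu$ meets $(\rho_*,\rho_*+b]$. Let $\mu_+$ be the restriction of $\mu$ to $(\rho_*,\infty)$, and let $s_1=\min\supp\mu_+\le\rho_*+b$. If $x+y=s\in J$ and $y\le\rho_*$, then $x\ge s-\rho_*$. By \eqref{second}, such pairs contribute at most $m(s-\rho_*)\mu(ds)$ to $\kappa*\mu$. With \eqref{first} we get
\[
(\kappa*\mu_+)(ds)\ge\big(s-m(s-\rho_*)\big)\mu(ds)\ge\rho_*\,\mu(ds)\qquad\text{on }J.
\]
Integrate over $U=(\rho_*,s_1+\eps]$, which has positive $\mu$-measure and lies in $J$ for small $\eps$. The left side gives at most $\kappa([0,\eps])\mu(U)$. Letting $\eps\to0$ shows that $r\ge\rho_*$.

\emph{Step 3: identification of $\kappa$.} Let $\mu_0$ be the law of $T$, and let $\kappa_0=\kappa-\rho_*\delta_0$, a probability measure on $(0,b]$. Then \eqref{first} and \eqref{second} become
\begin{equation}\label{shifted}
\kappa_0*\mu_0=t\mu_0,\qquad (x\kappa_0)*\mu_0\le mt^2\mu_0\ \text{ on }[0,b/\sqrt m),\ \text{ with equality on }[0,\beta).
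\end{equation}
If $x_0=\min\supp\kappa_0$ were positive, we would get $x_0t\mu_0\le mt^2\mu_0$ near the point $t=x_0$ of $\supp\mu_0$. This is impossible because $m<1$. So $0$ belongs to the supports of both $\kappa_0$ and $\mu_0$. Their Laplace transforms $k(\lambda)$ and $\Phi(\lambda)$ are therefore $e^{-o(\lambda)}$ as $\lambda\to\infty$.

By \eqref{shifted}, $\Phi'=-k\Phi$ and $-k'\Phi=m\Phi''+O(e^{-\beta\lambda})$. Substitute $\Phi''=(k^2-k')\Phi$ and divide by $(1-m)k^2\Phi$. For every $\beta'<\beta$ this gives
\[
(1/k)'=1/\theta+O(e^{-\beta'\lambda}),\qquad\text{and hence}\qquad k(\lambda)=\frac{\theta}{\lambda+\lambda_0}+O(e^{-\beta'\lambda})
\]
with a real constant $\lambda_0$. By Lemma \ref{lem:laplace}, applied to $\kappa_0-\theta e^{-\lambda_0x}\mathbf 1_{[0,b]}dx$,
\begin{equation}\label{kappa}
\kappa=\rho_*\delta_0+\theta e^{-\lambda_0x}dx\qquad\text{on }[0,\beta).
\end{equation}

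\emph{Step 4: one gauge for all subsequences.} Define $\phi_L$ by
\[
\sum_{L<n\le2L}nw_L(n)\phi_L^n=\sum_{2L<n\le3L}nw_L(n)\phi_L^n .
\]
If both sums are non-zero, their ratio is strictly monotone in $\phi_L$ with range $(0,\infty)$, so the solution is unique. Otherwise put $\phi_L=1$. This gauge depends neither on $b$ nor on the subsequence.

Along the subsequence of Step 1, write $\phi_L=\psi_Le^{\lambda_L/L}$. At $\psi_Le^{\lambda/L}$, the ratio of the second sum to the first tends to $e^{\lambda-\lambda_0}$, by \eqref{kappa}. Hence $\lambda_L\to\lambda_0$. Since $P_L$ has bounded mean, $\sum_{n\le L}P_L(n)e^{\lambda_Ln/L}\to1$. So in the gauge $\phi_L$, \eqref{kappa} gives $\sum_{n\le xL}np_L(n)\to\rho_*+\theta x$ for $0<x<\beta$. The initial subsequence and $b$ were arbitrary, which proves (W).
\end{proof}

It follows that the Poisson--Dirichlet law need not be postulated in advance. For example, a two-parameter law $\PD(\alpha,\theta)$ with $\alpha>0$ cannot take its place in (P).

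\begin{cor}\label{cor:shape}
Let the weights be arbitrary. Suppose that $\hat\eta/L\toD(\rho-\rho_*)V$ under $\pi_{L,N}$ whenever $N/L\to\rho>\rho_*$, where $\sum_iV_i\le1$ and the law of $V$ does not depend on $\rho$. Then $V=0$, or $V=(1,0,0,\dots)$, or $V\sim\PD(\theta)$ for some $\theta>0$ and {\rm(W)} holds.
\end{cor}

\begin{proof}
The values $0$ and $1$ of $E\sum_iV_i^2$ give the first two cases. Otherwise write this value as $1/(1+\theta)$. Theorem \ref{thm:nec} gives (W). In that gauge take $b=\rho_*+1$. By the hypothesis, the limit in Lemma \ref{lem:poisson} has the property that, given $T=a\in(0,1)$, $\xi$ is distributed as $aV$. Comparison with \eqref{gamma} shows that $V\sim\PD(\theta)$.
\end{proof}

\subsection{Sufficient conditions}

Condition (W) controls only averages of the weights, whereas $\pi_{\ell,N}$ fixes the exact value of $S$. To bridge the gap we use the following conditions, in the gauge of (W).
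\begin{itemize}
\item[(B)] For each $\eps\in(0,1)$, $\ \limsup_L\max_{\eps L\le n\le L/\eps}L^2p_L(n)<\infty$.
\item[(A)] $L\big(1-|\hat p_L(t_L)|\big)\to\infty$ whenever $|t_L|\le\pi$ and $L|t_L|\to\infty$. Here $\hat p_L(t)=\sum_{n\le L}p_L(n)e^{int}$.
\item[(A$'$)] There is $c>0$ such that, for each $\eps\in(0,1)$, $\ \liminf_L\min_{\eps L\le n\le L/\eps}nLp_L(n)>c$.
\end{itemize}
The lower bound (A$'$) implies the aperiodicity condition (A). Indeed, with $\omega=\arg\hat p_L(t_L)$ and $L$ large,
\[
L\big(1-|\hat p_L(t_L)|\big)\ge c\sum_{\eps L\le n\le L}\frac{1-\cos(nt_L-\omega)}{n}=c\log\frac1\eps+O\Big(\frac1{\eps L|t_L|}\Big)
\]
by summation by parts, and $\eps$ is arbitrary. On intermediate scales the relevant quantities are
\[
\gamma=\lim_{\eps\to0}\limsup_{L\to\infty}\max_{1\le n\le\eps L}\frac nL\log^+\!\big(L^2p_L(n)\big),\qquad
I(\rho)=\rho\log\frac{\rho}{\rho_*}-\rho+\rho_*,
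\]
with $I(\rho)=\infty$ if $\rho_*=0$. Note that $I(\rho)>0$ for $\rho>\rho_*$. Since $p_L(n)\le1$ for $n\le L$, the weights at $n=o(L/\log L)$ do not affect $\gamma$.

The following estimate uses truncation in the manner of the Fuk--Nagaev inequality.

\begin{lem}\label{lem:small}
Suppose that $\lim_{x\to0}\limsup_L\sum_{n\le xL}np_L(n)\le\rho_*<\rho$ and $\gamma<I(\rho)$. Then in any thermodynamic limit at density $\rho$,
\[
\lim_{\delta\to0}\limsup_{L\to\infty}L\,\PP[S=N,\ \hat\eta_1\le\delta L]=0 .
\]
\end{lem}

\begin{proof}
Since $I(\rho)=\sup_{s>0}\{s\rho-(e^s-1)\rho_*\}$, we can choose $s,\eps>0$ and $\gamma'>\gamma$ with
\[
I':=s(\rho-\eps)-(e^s-1)(\rho_*+\eps)>(1+\eps)\gamma' .
\]
For small $\delta$ and large $L$ we have $N-\delta L\ge(\rho-\eps)L$ and $\ell\sum_{n\le\delta L}nP_L(n)\le(\rho_*+\eps)L$. We also have $P_L(n)\le L^{-2}e^{\gamma'L/n}$ for $1\le n\le\delta L$.

Let $0<y\le\delta L$. Convexity gives $e^{sn/y}\le1+(e^s-1)n/y$ for $0\le n\le y$. By the exponential Markov inequality,
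\[
\PP\Big[S_{\ell-1}\ge N-y,\ \max_{x<\ell}\eta_x\le y\Big]\le e^{-I'L/y}.
\]
Summing over the position of a largest cluster, and conditioning on the other sites, gives
\[
\PP\Big[S=N,\ \frac y{1+\eps}<\hat\eta_1\le y\Big]\le\ell L^{-2}e^{-cL/y},\qquad c=I'-(1+\eps)\gamma'>0 .
\]
Now sum over $y=\delta L(1+\eps)^{-j}$, $j\ge0$. The series $\sum_je^{-c(1+\eps)^j/\delta}$ tends to zero with $\delta$.
\end{proof}

\begin{thm}\label{thm:suff}
Assume {\rm(W)}, {\rm(B)} and {\rm(A)}. Let $\rho>\rho_*$ satisfy $\gamma<I(\rho)$. Then in any thermodynamic limit at density $\rho$,
\[
\hat\eta/L\toD(\rho-\rho_*)V,\qquad V\sim\PD(\theta).
\]
Moreover, for fixed $k$, the total variation distance between the law of $(\eta_1,\dots,\eta_k)$ under $\pi_{\ell,N}$ and $P_L^{\otimes k}$ tends to zero.
\end{thm}

\begin{proof}
Take $b=\rho+1$ and $a=\rho-\rho_*$. Let $f\ge0$ be continuous and vanish near $0$, and put $F=\exp(-\sum_xf(\eta_x/L))$. We regard $F$ as a continuous function of $\hat\eta/L$. We will prove that
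\begin{equation}\label{llt}
L\,\EE[F;\,S=N]\to g(a)\,E\,F(aV),
\end{equation}
with $g$ as in \eqref{gamma}. Dividing by the case $f=0$ shows that the Laplace functionals converge, which is the first claim. The case $f=0$ also shows that $\PP[S_{\ell-k}=N-n]/\PP[S_\ell=N]\to1$ uniformly in $n\le k\sqrt L$. As $P_L([0,\sqrt L])\to1$, the second claim follows.

\emph{Step 1: reduction to configurations with a macroscopic cluster.} Let $\chi_\delta$ be continuous with values in $[0,1]$, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. Put
\[
H=F-F\prod_x\chi_\delta(\eta_x/L),\qquad G_L(N)=L\,\EE[H;\,S=N].
\]
Then $0\le H\le\mathbf 1\{\hat\eta_1>\delta L/2\}$ and $|F-H|\le\mathbf 1\{\hat\eta_1\le\delta L\}$. By Lemma \ref{lem:small}, and since $V_1>0$, it suffices to prove for fixed $\delta$ that
\begin{equation}\label{GL}
G_L(N)\to G(\rho),\qquad\text{where}\quad G(s)=g(s-\rho_*)\,E\,H\big((s-\rho_*)V\big).
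\end{equation}

\emph{Step 2: $G_L(N)-G_L(N')\to0$ whenever $N/L\to\rho$ and $N'/L\to\rho$.} By (B), if an event $A$ does not depend on $\eta_x$, then for every $M$
\begin{equation}\label{star}
\PP[S=M,\ \eta_x>\eps L,\ A]\le C_\eps L^{-2}\,\PP[A].
\end{equation}
Fix two disjoint blocks of $\lfloor\ell/3\rfloor$ sites, and let $\ell'\ge\ell/3$ be the number of other sites. Let $A_\eps$ be the event that each of the two blocks contains a site with more than $\eps L$ particles. Apply \eqref{star} at a site with more than $\delta L/2$ particles. Uniformly in $M$,
\begin{equation}\label{rem}
L\,\EE[H;\,S=M,\ A_\eps^c]\le2C_{\delta/2}\frac{\ell}{L}\,P_L([0,\eps L])^{\lfloor\ell/3\rfloor-1}\to2C_{\delta/2}(\eps/b)^{\theta/3}.
\end{equation}

The function $H$ is the difference of two products $\Pi=\prod_xh(\eta_x/L)$, where $0\le h\le1$ and $h=1$ near $0$. For each of them,
\[
\EE[\Pi;\,S=M,\ A_\eps]=(\zeta*\zeta*q^{*\ell'})(M),\qquad q(n)=h(n/L)P_L(n).
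\]
Here $\zeta(n)$ is the expectation of the product over one block, on the event that the block holds $n$ particles and contains a site with more than $\eps L$. We have $\sum_n\zeta(n)\le1$, and $\zeta(n)\le C_\eps\ell L^{-2}$ as in \eqref{star}. Thus $L\sum_n\zeta(n)^2\le2C_\eps$ for large $L$. Fourier inversion and Parseval's identity give
\[
L\,\big|\EE[\Pi;S=N,A_\eps]-\EE[\Pi;S=N',A_\eps]\big|\le2C_\eps\sup_{|t|\le\pi}\big|1-e^{i(N-N')t}\big|\,|\hat q(t)|^{\ell'} .
\]
By (W), $\sum_n|q(n)-p_L(n)\mathbf 1\{n\le L\}|=O(1/L)$. Hence $|\hat q(t)|^{\ell'}\le C\exp(-\ell'(1-|\hat p_L(t)|))$.

Consider points $t_L$ at which the supremum is attained. Along subsequences with $L|t_L|$ bounded, the first factor tends to zero because $N-N'=o(L)$. Along subsequences with $L|t_L|\to\infty$, the second factor tends to zero by (A). So the supremum tends to zero. Letting $\eps\to0$ in \eqref{rem} completes the step.

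\emph{Step 3: averaging.} By Lemma \ref{lem:poisson} and \eqref{gamma}, for small $\tau>0$,
\[
\frac1L\sum_{N':\,|N'/L-\rho|<\tau}G_L(N')\to\int_{\rho-\tau}^{\rho+\tau}G(s)\,ds .
\]
The function $G$ is continuous at $\rho$. So if $\tau_L\to0$ slowly enough, the average of $G_L$ over the window $|N'/L-\rho|<\tau_L$ tends to $G(\rho)$. By Step 2, the minimum and the maximum of $G_L$ over this window are both $G_L(N)+o(1)$. This proves \eqref{GL}.
\end{proof}

\begin{prop}\label{prop:sub}
Assume {\rm(W)}, {\rm(B)} and {\rm(A$'$)}. Then $\hat\eta_1/L\to0$ in probability at every density $\rho\le\rho_*$. If in addition $\gamma=0$, then {\rm(P)} holds.
\end{prop}

\begin{proof}
The second claim follows from the first and Theorem \ref{thm:suff}. The first is trivial for $\rho=0$, so let $0<\delta<\rho\le\rho_*$. Take $b=\rho_*+1$ and put $\Psi(M)=\PP[S_{\ell-1}\le M]$. By (B),
\[
\PP[S=N,\ \hat\eta_1>\delta L]\le CL^{-1}\Psi(N-\delta L).
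\]
On $\{S=N\}$, the number $K$ of sites with at least $\delta L/2$ particles is bounded. So (A$'$) gives
\[
\PP[S=N]\ge c_1\EE[K;\,S=N]\ge c_2L^{-1}\Psi(N-\delta L/2).
\]
The constants depend on $\delta$. For fixed $\eps>0$, large $L$ and $0\le M\le N-\delta L/2$, condition (W) gives
\[
M\Psi(M)\ge\EE[S_{\ell-1};\,S_{\ell-1}\le M]\ge(\ell-1)\sum_{n\le\eps L}nP_L(n)\,\Psi(M-\eps L)\ge\rho_*L\,\Psi(M-\eps L).
\]
Since $M\le(\rho_*-\delta/4)L$, we get $\Psi(M-\eps L)\le(1-\delta/(4\rho_*))\Psi(M)$. Iterating $j$ times with $\eps=\delta/(2j)$ shows that
\[
\limsup_L\pi_{\ell,N}[\hat\eta_1>\delta L]\le(C/c_2)\big(1-\delta/(4\rho_*)\big)^j\qquad\text{for every }j. \qedhere
\]
\end{proof}

The weights in the second theorem of \cite{CGG}, given there by conditions (B1) and (B2), satisfy (W), (B), (A$'$) and $\gamma=0$ with $\phi_L=1$. So (P) holds for them for every $\theta>0$, and the aperiodicity of the bulk assumed in \cite{CGG} is not needed for this. The bulk may also have unbounded support. For instance, (P) holds for
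\[
w_L(n)=w(n)+\frac{\theta}{nL}\mathbf 1\{n\ge1\},
\]
where $w$ is any probability distribution with finite mean $\rho_*$ and $w(n)=O(n^{-2})$.

\subsection{A criterion in terms of jump rates}

The regularity conditions follow from (W) under a one-sided Tauberian condition on the rates $u_L(n)=w_L(n-1)/w_L(n)$. Unlike (B) and (A), it does not refer to a gauge.
\begin{itemize}
\item[(R)] There are $C\ge0$ and integers $1\le n_L=o(L/\log L)$ such that $w_L(n)>0$ for $n\ge n_L-1$, and $u_L(j)\le(1+C/n)\,u_L(n)$ for all $j\ge n\ge n_L$.
\end{itemize}
This covers rates that are non-increasing beyond $n_L$. It also covers rates of the form $c_L(1+O(1/n))$, uniformly in $L$, and the weights of the inclusion process with bounded $d_L$. The first $n_L-1$ weights are arbitrary.

\begin{thm}\label{thm:rates}
Under {\rm(R)}, the statements {\rm(P)}, {\rm(M)} and {\rm(W)} are equivalent. They are also equivalent to the restriction of {\rm(P)} to $\ell=L$ and $\rho>\rho_*$.
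\end{thm}

\begin{proof}
By Theorems \ref{thm:moment} and \ref{thm:nec} and Proposition \ref{prop:sub}, it remains to derive (B), (A$'$) and $\gamma=0$ from (W). Fix $b\ge1$. The ratios $\tilde u(n)=p_L(n-1)/p_L(n)=u_L(n)/\phi_L$ satisfy the inequality in (R).

Suppose that $(1+C/n)\tilde u(n)<1$ for some $n\in[n_L,bL]$. Then $p_L$ is increasing on $[bL,\infty)$, so that
\[
\sum_{3bL<j\le4bL}jp_L(j)\ge\big(\tfrac32-o(1)\big)\sum_{bL<j\le2bL}jp_L(j).
\]
Both sums tend to $\theta b$, so this cannot happen for large $L$. Hence $p_L(n)\le(1+C/n)p_L(n-1)$ on $[n_L,bL]$, and
\[
p_L(n)\le(n/j)^Cp_L(j)\qquad\text{for }n_L\le j\le n\le bL .
\]

Summing $jp_L(j)$ over $n/2\le j\le n$ gives
\[
n^2p_L(n)\le2^{C+2}(\rho_*+\theta b+1)\qquad\text{for }2n_L\le n\le bL.
\]
This proves (B). It also proves $\gamma=0$, since the range $n<2n_L$ does not affect $\gamma$. Finally, uniformly for $\eps L\le n\le bL/2$,
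\[
\theta n/L+o(1)=\sum_{n<j\le2n}jp_L(j)\le2^{C+1}n^2p_L(n),
\]
which proves (A$'$).
\end{proof}

For the inclusion process with $d_LL\to\theta$, condition (W) holds with $\phi_L=1$ and $\rho_*=0$, and we recover \cite[Theorem 1]{JCG}. The next corollary settles the case of the zero-range processes discussed at the end of that paper.

\begin{cor}\label{cor:zrp}
Let $w_L(0)=1$ and $u_L(1)=1/d_L$. For $n\ge2$ let $u_L(n)=u(n)>0$ be independent of $L$, with $u(n)=1+(1+o(1))/n$. Put $v(n)=n\prod_{j=2}^nu(j)^{-1}$. Then {\rm(P)} holds with $\rho_*=0$ if and only if $d_LLv(L)\to\theta$.
\end{cor}

\begin{proof}
Condition (R) holds, and $w_L(n)=d_Lv(n)/n$ for $n\ge1$. The function $v$ is slowly varying, since $v(n)/v(n-1)=1+o(1/n)$. If $d_LLv(L)\to\theta$, then $\sum_{n\le L}w_L(n)\to1$, and Karamata's theorem gives (W) with $\phi_L=1$.

Conversely, assume (W) with $\rho_*=0$. Then $p_L(0)\to1$, so $\sum_{n\le L}w_L(n)\phi_L^n\to1$. Hence $d_Lv(L)\sum_{jL<n\le(j+1)L}\phi_L^n\to\theta$ for $j=1,2$. The ratio of these two limits gives $\phi_L^L\to1$, and so $d_LLv(L)\to\theta$.
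\end{proof}

Thus the parameter depends on more than the leading asymptotics of the rates. If $d_LL\to\alpha>0$, the rates $u(n)=n/(n-1)$ lead to $\PD(\alpha)$, while $u(n)=1+1/n$ leads to $\PD(2\alpha)$.

\section{Other limiting behaviour}\label{sec:other}

\subsection{Sharpness of the sufficient conditions}

Condition (W) alone does not imply (P). None of the further hypotheses of Theorem \ref{thm:suff} can be dropped, and the constant $I(\rho)$ cannot be increased.

\begin{prop}\label{prop:sharp}
Let $\theta>0$. In each of the following cases there are weights satisfying {\rm(W)}, and a sequence $N/L\to\rho>\rho_*$ with $Z_{L,N}>0$, along which the Poisson--Dirichlet limit fails.
\begin{enumerate}
\item[(i)] {\rm(B)} and {\rm(A$'$)} hold. Either $\rho>\rho_*>0$ and $\gamma\in(I(\rho),\infty)$ are arbitrarily prescribed, or $\rho>\rho_*=0$ and $\gamma=\infty$.
\item[(ii)] {\rm(A$'$)} holds and $\gamma=0$.
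\item[(iii)] {\rm(B)} holds and $\gamma=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $\ell=L$, $\phi_L=1$ and $b=\rho+1$, and choose $w_L(0)$ so that $\sum_{n\le L}w_L(n)=1$. All weights not specified are zero. In each example the stated conditions follow directly from the definitions.

(i) For $\rho_*>0$ put $h=\lfloor\gamma L/\log L\rfloor$, $w_L(h)=\rho_*/h$, and $w_L(n)=\theta/(nL)$ for $n>h$. Let $k=L/h$, $j=\lfloor\rho k\rfloor$ and $N=jh$. By Stirling's formula,
\[
\PP[S=N]\ge\binom LjP_L(h)^jP_L(0)^{L-j}=e^{-k(I(\rho)+o(1))}=L^{-I(\rho)/\gamma+o(1)}.
\]
On the other hand, $\PP[S=N,\ \hat\eta_1>\delta L]=O(1/L)$ by \eqref{star}. So $\hat\eta_1/L\to0$ under $\pi_{L,N}$. For $\rho_*=0$ take instead $h=\lfloor L/\sqrt{\log L}\rfloor$ and $w_L(h)=1/L$. The lower bound becomes $e^{-O(k\log k)}=L^{-o(1)}$, with the same conclusion.

(ii) Let $\rho_*=0$, $w_L(L)=L^{-3/2}$, and $w_L(n)=\theta/(nL)$ for all other $n\ge L/\log L$. Take $N=L$. Configurations with one occupied site have total $\PP$-probability $L^{-1/2+o(1)}$. The other configurations with $S=N$ have probability at most $L\max_{0<n<L}P_L(n)=O(L^{-1}\log L)$. So the limit is a single cluster.

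(iii) Let $\rho_*=0$, $w_L(n)=2\theta/(nL)$ for even $n\ge2$, and $w_L(n)=L^{-3}$ for odd $n\ge L/2$. If $N$ is odd and $N/L\to1$, then always $\hat\eta_1\ge L/2$. Under $\PD(\theta)$, however, $V_1<1/2$ has positive probability.
\end{proof}

\subsection{The transition line for polynomial perturbations}

Lemma \ref{lem:small} does not depend on the form $\theta/x$ of the limiting intensity. If the weights converge locally, it yields general Poisson--Kingman limits, that is, Poisson atoms conditioned on their sum \cite[Chapter 4]{Pitman}.

\begin{thm}\label{thm:pk}
Let $h:(0,\infty)\to(0,\infty)$ be continuous with $\int_0^1yh(y)\,dy<\infty$. Suppose that in some gauge, for every $x>0$,
\[
\sum_{n\le xL}np_L(n)\to\rho_*+\int_0^xyh(y)\,dy,\qquad L^2p_L(n)\to h(x)\quad\text{whenever }n/L\to x .
\]
Let $a=\rho-\rho_*>0$ and $\gamma<I(\rho)$. Let $\xi$ be the ranked atoms of a Poisson process with intensity $h$ on $(0,\rho+1]$, with sum $T$, and put
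\[
\mathcal Z(F)=E\big[h(a-T)\,F(a-T,\xi_1,\xi_2,\dots);\ a-T>\xi_1\big].
\]
Then $\langle F(\hat\eta/L)\rangle_{\ell,N}\to\mathcal Z(F)/\mathcal Z(1)$ at density $\rho$, for every bounded continuous $F$.
\end{thm}

\begin{proof}
Take $b=\rho+1$. We may assume $0\le F\le1$. Put $H=F\cdot(1-\chi_\delta(\hat\eta_1/L))$, with $\chi_\delta$ as in the proof of Theorem \ref{thm:suff}. Let $\nu$ be the number of sites with maximal occupation. By exchangeability,
\[
L\,\EE[H;\,S=N]=L\ell\,\EE\Big[P_L(N-S_{\ell-1})\frac H\nu;\ N-S_{\ell-1}\ge\max_{x<\ell}\eta_x\Big],
\]
where $H$ and $\nu$ on the right are evaluated with $\eta_\ell=N-S_{\ell-1}$.

Where the integrand is non-zero we have $N-S_{\ell-1}\ge\delta L/2$, and there $L^2P_L(n)-h(n/L)\to0$ uniformly. The event $a-T=\xi_1$ has probability zero. So by Lemma \ref{lem:poisson} the right side tends to $\mathcal Z(H)$. Lemma \ref{lem:small} and \eqref{star} show that $L\PP[S=N]$ is bounded, and that the error from replacing $F$ by $H$ vanishes as $\delta\to0$. Hence $\mathcal Z(1)<\infty$ and $L\,\EE[F;S=N]\to\mathcal Z(F)$. Finally $\mathcal Z(1)>0$, because $T<a/2$ with positive probability.
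\end{proof}

The transition line left open in \cite{BCGJ} consists of the weights
\[
w_L(n)=w(n)+cL^{-\alpha-2}(n+1)^\alpha(1+o(1)),\qquad c>0,\quad\alpha>-1 .
\]
Here $w$ is a probability distribution with exponential tails and mean $\rho_*$, and the error is uniform for $n=O(L)$. Theorem \ref{thm:pk} applies with $\phi_L=1$, $h(x)=cx^\alpha$ and $\gamma=0$. Since $h$ is integrable at $0$, expanding in the number of atoms shows that $\mathcal Z(F)$ is proportional to
\[
\sum_{k\ge1}\frac1{k!}\int_{x_1+\dots+x_k=a}F(\hat x)\prod_{i=1}^kh(x_i)\,dx_1\cdots dx_{k-1}.
\]
So for every $\rho>\rho_*$ the limit has a finite random number $K\ge1$ of macroscopic clusters, with
\[
\mathrm{Prob}[K=k]\ \propto\ \frac{\big(c\,\Gamma(\alpha+1)(\rho-\rho_*)^{\alpha+1}\big)^k}{k!\,\Gamma(k(\alpha+1))}.
\]
Given $K=k$, their sizes are $\rho-\rho_*$ times a ranked Dirichlet$(\alpha+1,\dots,\alpha+1)$ vector of length $k$. The shape depends on the density, as Corollary \ref{cor:shape} requires.

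\section{Discussion}\label{sec:dis}

\subsection{Split-merge dynamics}

In split-merge dynamics on partitions $v$ of $[0,1]$, each ordered pair of distinct parts merges at rate $v_iv_j$, and each part splits uniformly at rate $\theta v_i^2$. The law $\PD(\theta)$ is reversible \cite{MZZ}, and for $\theta\le1$ it is the only invariant law \cite{DMZZ,Schramm}. It is pointed out in \cite{CGG} that uniqueness of the reversible law for $\theta>1$ was the missing ingredient in their approach. Our proofs do not use these dynamics, but Lemma \ref{lem:ewens} supplies that statement.

\begin{cor}
For every $\theta>0$, $\PD(\theta)$ is the only reversible law of split-merge dynamics on ranked partitions with sum one.
\end{cor}

\begin{proof}
In a jump $v\to v'$, the untouched parts are exactly those common to $v$ and $v'$, counted with multiplicity. Let $H(v,v')$ be the sum of $v_{i_1}^{n_1}\cdots v_{i_k}^{n_k}$ over distinct untouched parts. This function is bounded and symmetric in $(v,v')$. Merges increase $\sum_iv_i^2$ and splits decrease it. Under a reversible law, $H$ therefore has the same integral against the stationary flux of merges as against that of splits. These integrals are $e(\mathbf n,1,1)$ and $\theta e(\mathbf n,2)$, and Lemma \ref{lem:ewens} applies.
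\end{proof}

\subsection{Summary and open points}

For arbitrary weights, the Poisson--Dirichlet limit is decided by one moment of the canonical measures. It also determines the tilted weights on the macroscopic scale, through (W). Under (R), nothing more than (W) is needed.

Without such a condition, our necessary and sufficient criterion is (M), which is not an explicit condition on the weights. Proposition \ref{prop:sharp} shows that an explicit one would have to detect arithmetic features, such as a single exceptional weight or a parity constraint. We do not decide the borderline case $\gamma=I(\rho)<\infty$. The proof that (M) implies (P) uses densities below $\rho_*$ and volumes $\ell-k$, and we do not know whether these can be avoided for arbitrary weights. Under (R) they can, by Theorems \ref{thm:nec} and \ref{thm:rates}. Finally, we do not address non-reversible invariant laws of split-merge dynamics for $\theta>1$.

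\appendix
\section{Exponentially small Laplace transforms}\label{app}

The following fact is classical.

\begin{lem}\label{lem:laplace}
Let $\sigma$ be a finite signed measure on $[0,b]$ and let $c>0$. If $\int e^{-\lambda x}\sigma(dx)=O(e^{-c\lambda})$ as $\lambda\to\infty$, then $\sigma$ vanishes on $[0,c)$.
\end{lem}

\begin{proof}
The function $F(z)=\int_{[0,c)}e^{z(c-x)}\sigma(dx)$ is entire and of exponential type. It is bounded for $\operatorname{Re}z\le0$. It is bounded on the positive real axis by the hypothesis, since $[c,b]$ contributes $O(e^{-c\lambda})$ to the transform. The Phragm\'en--Lindel\"of principle in the two remaining quadrants shows that $F$ is bounded, hence constant. As $F(z)\to0$ for $z\to-\infty$, we get $F=0$, and so $\sigma=0$ on $[0,c)$.
\end{proof}

\end{document}
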